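\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
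\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bde}{\boldsymbol\delta}
\newcommand{\bka}{\boldsymbol\kappa}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\tB}{\widetilde B}
\newcommand{\vt}{\vartheta}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\dimv}{\operatorname{\mathbf{dim}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cpc}{cap}

\title[Convexity and log-concavity in finite type]{Convexity and approximate log-concavity of theta structure constants in finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which theta functions occur in an arbitrary product of theta functions of a full rank cluster algebra of finite type. This proves Shen's conjecture \cite{She14} that supports of products of canonical basis elements are tropical Minkowski sums for every finite root system. We then show that the structure constants agree, up to a polynomial factor, with an explicit function that is log-concave in every cluster chart. This is a corrected form of the conjecture of Chen-Huang-Sun \cite{CHS26} on structure constants: the polynomial factor cannot be replaced by a constant. Both statements also hold without coefficients in types $ADE$. Convexity fails in every infinite type. The proofs rest on a numerical criterion for the existence of submodules over a representation-finite algebra and on the Hobby-Rice theorem.
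\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
A cluster algebra \cite{FZ02} carries a distinguished family of functions, the theta functions $\vt_\ell$ of Gross-Hacking-Keel-Kontsevich \cite{GHKK18}. As predicted by Fock-Goncharov \cite{FG09}, they are indexed by the set $\LL$ of integral tropical points of a dual variety. In finite type they are the cluster monomials. Every product has an expansion
\begin{equation}\label{eq:product}
 f=\vt_{\ell_1}\cdots\vt_{\ell_r}=\sum_{\ell\in\LL}c_f(\ell)\,\vt_\ell,
 \qquad c_f(\ell)\in\NN.
\end{equation}
The structure constants $c_f(\ell)$ are analogues of tensor product multiplicities, and they raise the same two questions. Which of them are nonzero, and how do they vary with $\ell$?

The convexity conjecture of \cite{FG09} addresses the first question. Shen \cite{She14} answered it for the cluster $\cX$-variety of type $A_n$, where the support is the set of integral points of a tropical Stasheff polytope. He conjectured the same answer for every finite root system.

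For the second question, Chen-Huang-Sun \cite{CHS26}, following Okounkov \cite{Oko03}, conjectured that $c_f$ is log-concave in finite type. The known cases concern Laurent coefficients, which become structure constants once denominators are cleared. Coordinatewise log-concavity holds for cluster variables of type $A_n$ and cluster monomials of type $A_2$ \cite{CHS26}, and for cluster monomials of type $A_3$ \cite{Che26}. Chen-Sun \cite{CS26} proved it, together with the absence of internal zeros, for cluster monomials of type $A_n$ in a fan seed.

In this paper, we treat both questions for all finite types, all seeds and all products. The factors in \eqref{eq:product} are usually incompatible, and the exceptional types have no polygon model. We therefore work with modules in place of diagonals.

\subsection{Main result}
We first state the two conjectures. In the first one, $\cX$ is a cluster $\cX$-variety of finite type, the $A_\beta$ are the cluster variables of the Langlands dual $\cA$-variety, and $A_\beta^{\trop}$ denotes the tropicalization of $A_\beta$.

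\begin{conjecture}[{\cite[after Theorem~1.1]{She14}}]\label{conj:shen}
The support of the product of the canonical basis elements on $\cX$ indexed by $\ell_1,\ldots,\ell_r$ is
\begin{equation}\label{eq:shen}
 \Bigl\{\ell:\ A_\beta^{\trop}(\ell)\leq\sum_{j=1}^rA_\beta^{\trop}(\ell_j)\text{ for all }\beta\Bigr\},
\end{equation}
and this set is a Stasheff polytope.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture~1.1]{CHS26}}]\label{conj:chs}
In finite type, and in every cluster chart of $\LL$, the nonzero values of $c_f$ are interpolated by a log-concave function.
\end{conjecture}

Let $\cA$ be a skew-symmetrizable cluster algebra of geometric type and rank $n$. A seed $t$ has an $m\times n$ extended exchange matrix $\tB_t$ and gives a chart $\bg_t:\LL\to\ZZ^m$, the $g$-vector map. We put $\bg_t(f)=\sum_j\bg_t(\ell_j)$. We call $\ell$ \emph{admissible} if $\bg_t(\ell)\in\bg_t(f)+\tB_t\ZZ^n$. This congruence does not depend on $t$, and $c_f$ vanishes at all other points. Our positive results are proved under either of two hypotheses.
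\begin{enumerate}
\item[(H1)] $\cA$ is of finite type and has \emph{full rank}, that is, $\tB_t$ has rank $n$. This covers principal coefficients in every finite type.
\item[(H2)] $\cA$ is of finite type, skew-symmetric and coefficient-free.
\end{enumerate}
Let $\cA_{>0}$ be the set of ring homomorphisms $\cA\to\RR$ that are positive on all cluster and frozen variables. We define
\begin{equation}\label{eq:Lambda}
 \Lambda_f(\ell)=\inf_{p\in\cA_{>0}}\frac{f(p)}{\vt_\ell(p)}.
\end{equation}
In finite type, this also makes sense for real tropical points $\ell$. Finally, let $\mu$ be the largest sum of Laurent coefficients of a cluster variable in any seed, and put $C=2\mu^2$. This constant depends only on the type.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} or \textup{(H2)}. Let $f$ be as in \eqref{eq:product}. Suppose that, up to frozen variables, $f$ is a product of at most $N$ cluster variables, where $N\geq1$.
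\begin{enumerate}
\item We have $c_f(\ell)>0$ if and only if
\begin{equation}\label{eq:dominance}
 \bg_t(\ell)\in\bg_t(f)+\tB_t\NN^n\quad\text{for every seed }t.
\end{equation}
\item The function $\Lambda_f$ is log-concave in every chart $\bg_t$, and every admissible $\ell$ satisfies
\begin{equation}\label{eq:sandwich}
 (CN)^{-n}\Lambda_f(\ell)\leq c_f(\ell)\leq\Lambda_f(\ell).
\end{equation}
\end{enumerate}
\end{theorem}

Since $\Lambda_{f^k}(k\ell)=\Lambda_f(\ell)^k$, the main term in \eqref{eq:sandwich} scales exponentially, while the error factor is polynomial. Such a factor is necessary. In Section~\ref{sec:examples}, we show that Conjecture~\ref{conj:chs} is false as stated in type $D_4$, and remains false if a constant factor is allowed.

\begin{corollary}\label{cor:shen}
Conjecture~\ref{conj:shen} holds for every finite root system.
\end{corollary}

\begin{corollary}\label{cor:laurent}
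Assume \textup{(H2)}. Let $\sum_{\bal}c_{\bal}\bx^{\bal}$ be the Laurent expansion, in any seed, of a product of $N\geq1$ cluster variables. Then $c_{\bal}>0$ for every lattice point $\bal$ of the Newton polytope, and
\[
 c_{\bal-\bv}\,c_{\bal+\bv}\leq(CN)^n\,c_{\bal}^2\qquad(\bal,\bv\in\ZZ^n).
\]
In particular, there are no internal zeros along any integer line.
\end{corollary}

Corollary~\ref{cor:laurent} extends the statement of \cite{CS26} on internal zeros to all seeds, directions and products in types $ADE$. We do not address the exact coordinatewise inequality for a single cluster monomial. Our last result shows that, in full rank, convexity characterizes finite type.

\begin{theorem}\label{thm:converse}
Let $\cA$ have full rank and infinite type. Then there are a product $f=\vt_{\ell_1}\vt_{\ell_2}$, a seed $t$ and an admissible point $\ell$ such that $c_f(\ell)=0$, although $\bg_t(\ell)$ lies in the convex hull of $\bg_t(\supp c_f)$. In particular, no log-concave function in this chart has the same admissible zeros as $c_f$.
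\end{theorem}

The proof of Theorem~\ref{thm:main} has three steps. First, over any representation-finite algebra, we show that the dimension vectors of the submodules of a module are all the lattice points of a polytope (Theorem~\ref{thm:sub}). Second, we deduce that every product of $F$-polynomials of finite type has no holes in its Newton polytope. Third, we show that this property of \emph{all} products forces approximate log-concavity. For this, we cut two terms of a product at $n$ places, exchange alternate pieces, and repair the factors that were cut.

\begin{remark}[Relation with earlier work]
For path algebras of Dynkin quivers, the submodule criterion is due to Kerkmann-Reineke \cite{KR14}. Their proof uses heredity, whereas we need all cluster-tilted algebras of Dynkin type, together with their symmetries. Our minimality argument is modeled on Rado's proof of Hall's theorem \cite{Rad67} and on Zwara's work on degenerations \cite{Zwa99}.

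The absence of holes for a single cluster monomial was conjectured by Fei, who proved it for acyclic seeds \cite{Fei19}. Mattoo and Sherman-Bennett \cite{MS20} treated cluster variables of types $A$ and $D$, and a general statement for cluster monomials appears in Li-Pan \cite{LP22}. We do not use these results. Products of incompatible variables can have holes outside finite type: for the quiver $1\leftleftarrows0\rightrightarrows2$, the product of the $F$-polynomials $1+y_0(1+y_1)^2$ and $1+y_0(1+y_2)^2$ misses $y_0y_1y_2$.

The function $\Lambda_f$ is a cluster version of Gurvits's capacity \cite{Gur08}. Coefficient bounds in terms of capacity are known for stable and Lorentzian polynomials \cite{Gur08,BLP23}. Our polynomials need not belong to these classes.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the facts we use about theta functions and cluster-tilted algebras. Sections~\ref{sec:sub}, \ref{sec:newton} and~\ref{sec:necklace} carry out the three steps above. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:examples} contains two examples, and Section~\ref{sec:infinite} proves Theorem~\ref{thm:converse}.

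\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We put $[n]=\{1,\ldots,n\}$ and $[a]_+=\max\{a,0\}$. Vectors are set in boldface, and inequalities between them are coordinatewise. For a Laurent polynomial $F$ in $d$ variables, $[\by^{\be}]F$ is the coefficient of $\by^{\be}$, the set $\supp(F)\subseteq\ZZ^d$ consists of the exponents that occur, and $\Newt(F)$ is its convex hull. A finite subset of $\ZZ^d$ is \emph{saturated} if it contains every lattice point of its convex hull. We call $F$ saturated if $\supp(F)$ is. A function $\Lambda:\RR^m\to\RR_{\geq0}$ is \emph{log-concave} if $\log\Lambda$, with values in $\RR\cup\{-\infty\}$, is concave.

\subsection{Seeds and theta functions}
A seed $t$ consists of $\tB_t=(b_{ik})$ and $\bx_t=(x_{1;t},\ldots,x_{m;t})$. The last $m-n$ variables are frozen and invertible, and we allow a Laurent monomial in them as a factor of a cluster monomial. Let $B_t$ be the top $n\times n$ block of $\tB_t$, and put $\widehat y_{k;t}=\prod_ix_{i;t}^{b_{ik}}$. Under mutation at $k$, we have $\widehat y_k'=\widehat y_k^{-1}$ and
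\begin{equation}\label{eq:ymut}
 \widehat y_j'=\widehat y_j\,\widehat y_k^{[b_{kj}]_+}(1+\widehat y_k)^{-b_{kj}}\qquad(j\neq k).
\end{equation}
A point $\ell\in\LL$ is a family of vectors $\bg_t(\ell)\in\ZZ^m$ related by $g_k'=-g_k$ and
\begin{equation}\label{eq:gmut}
 g_i'=g_i+[b_{ik}]_+g_k-b_{ik}\min\{g_k,0\}\qquad(i\neq k).
\end{equation}
Real vectors define $\LL_\RR$ in the same way. A vector is \emph{dominant} if its first $n$ coordinates are nonnegative.

\begin{proposition}[{\cite{FZ07,GHKK18}}]\label{prop:theta}
Assume \textup{(H1)} or \textup{(H2)}.
\begin{enumerate}
\item For every $\ell\in\LL_\RR$, there is a seed $s$ such that $\bg_s(\ell)$ is dominant. If $\ell\in\LL$, then $\vt_\ell=\bx_s^{\bg_s(\ell)}$ for any such $s$.
\item In every seed $t$, we have
\begin{equation}\label{eq:separation}
 \vt_\ell=\bx_t^{\bg_t(\ell)}F_{\ell;t}(\widehat\by_t).
\end{equation}
Here $F_{\ell;t}$ is the product of the $F$-polynomials of the cluster variables in $\vt_\ell$. It has nonnegative integer coefficients and constant term $1$.
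\item The $\vt_\ell$ form a basis of $\cA$ with nonnegative structure constants. If $\bg_t(\ell)=\bg_t(f)$ for some $t$, then $c_f(\ell)\geq1$.
\end{enumerate}
\end{proposition}

Under (H2), the expansions are obtained by specializing principal coefficients. By \eqref{eq:separation}, a point $\ell$ is admissible exactly when $\vt_\ell/f$ lies in the field $\QQ(\widehat\by_t)$. This field is independent of $t$ by \eqref{eq:ymut}. For $\ell\in\LL_\RR$, we use the formula in part~(1) to define $\vt_\ell$ as a function on $\cA_{>0}$. Then $\log\vt_\ell(p)$ is continuous and positively homogeneous in $\ell$.

The next two lemmas are standard.

\begin{lemma}\label{lem:dominant}
If $\bg_s(\ell)$ is dominant, then $c_f(\ell)=[\bx_s^{\bg_s(\ell)}]f$.
\end{lemma}
\begin{proof}
A nonconstant term $\by^{\be}$ of $F_{\ell';s}$ comes from a broken line, for principal coefficients at $s$, that bends at least once and ends inside the positive chamber \cite[Sections~3 and~4]{GHKK18}. Suppose that $\bg_s(\ell')+\tB_s\be$ is dominant. Then the last segment, followed backwards, stays inside this chamber and meets no wall. This is a contradiction. Hence the coefficient of $\bx_s^{\bg_s(\ell)}$ in $\vt_{\ell'}$ is $1$ if $\ell'=\ell$ and $0$ otherwise.
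\end{proof}

An assignment of real degrees to a set of independent variables extends to subtraction-free expressions in them by $\deg(uv)=\deg u+\deg v$ and $\deg(u+v)=\max\{\deg u,\deg v\}$. We call the result a \emph{degree function}.

\begin{lemma}\label{lem:degree}
For any degree function, the vectors $(-\deg\widehat y_{k;t})_{k\in[n]}$ obey the rule \eqref{eq:gmut} for the transposed matrices $B_t^{T}$. In finite type, there is therefore a seed $t$ with $\deg\widehat y_{k;t}\leq0$ for all $k$.
\end{lemma}
\begin{proof}
The first claim follows by applying $-\deg$ to \eqref{eq:ymut}. The second is Proposition~\ref{prop:theta}(1) for $B_t^T$, which is also of finite type.
\end{proof}

\subsection{The module model}
Let $A$ be a basic finite-dimensional $\CC$-algebra with indecomposable projective right modules $P_1,\ldots,P_n$. All modules are finite-dimensional. We write $\dimv M=(\dim\Hom(P_i,M))_i$. The projective scheme of submodules of $M$ with dimension vector $\be$ is denoted by $\Gr_{\be}(M)$, and
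\[
 S(M)=\{\be\in\ZZ^n:\Gr_{\be}(M)\neq\varnothing\}.
\]
A submodule of $M'\oplus M''$ is an extension of a submodule of $M''$ by a submodule of $M'$. Thus
\begin{equation}\label{eq:sumset}
 S(M'\oplus M'')=S(M')+S(M'').
\end{equation}

Let $\cP$ be the category whose objects are the maps $U=(U_1\to U_0)$ between projective modules and whose morphisms are commutative squares. It is a Krull-Schmidt category. Its set $\ind\cP$ of indecomposable objects consists of the minimal projective presentations of the indecomposable modules and the objects
\[
 P_i[1]=(P_i\to0),\qquad E_i=(P_i\xrightarrow{\ \mathrm{id}\ }P_i).
\]
Let $\bde(U)\in\ZZ^n$ record the multiplicities of the $P_i$ in $U_0$ minus those in $U_1$.

\begin{proposition}[{\cite{BMR07,Pal08,FK10}}]\label{prop:model}
Let $B$ be a skew-symmetric exchange matrix of finite type. There is a cluster-tilting object $T$ in the cluster category $\cC$ of a Dynkin quiver such that $A=\End_\cC(T)$ has the following properties. The algebra $A$ is representation-finite. Its indecomposable modules have the form $M=\Hom_\cC(T,X)$ with $X$ indecomposable, and they correspond to the non-initial cluster variables. The variable corresponding to $M$ has $F$-polynomial
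\[
 F_M=\sum_{\be}\chi(\Gr_{\be}(M))\,\by^{\be}.
\]
Its coefficient-free Laurent expansion contains $\bx^{-\bde(U)}$, where $U$ is the minimal presentation of $M$.
\end{proposition}

We reach the other types by folding \cite{Dup08}. Every exchange matrix $(b_{IJ})$ of finite type is obtained from a Dynkin quiver with an automorphism $\sigma$ as follows. One mutates along a sequence of $\sigma$-orbits to get a matrix $B'=(b'_{ij})$, and then sets $b_{IJ}=\sum_{i\in I}b'_{ij}$ for orbits $I,J$ and $j\in J$. The summands have a common sign, and orbit mutations of $B'$ correspond to mutations of $(b_{IJ})$. Since $c$-vectors are sign-coherent, the recursions for $c$-vectors and $F$-polynomials \cite[Section~5]{FZ07} are compatible with summation over orbits. Hence every $F$-polynomial of $(b_{IJ})$ is obtained from one of $B'$ by setting $y_i=y_I$ for $i\in I$. Moreover, $\sigma$ acts on $\cC$ and permutes the summands of the object $T$ attached to $B'$. It therefore induces an automorphism of $A$ that permutes the vertices in the same way.

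\section{Dimension vectors of submodules}\label{sec:sub}
In this section, $A$ is any basic representation-finite $\CC$-algebra, so $\ind\cP$ is finite. We fix an automorphism $\sigma$ of $A$, which may be the identity. Twisting by $\sigma$ permutes $[n]$ and $\ind\cP$. Let $\pi:\ZZ^n\to\ZZ^{[n]/\sigma}$ be the map that adds the coordinates in each orbit.

\begin{theorem}\label{thm:sub}
Let $M$ be an $A$-module and $\be\in\ZZ^n$. Then $\pi(\be)\in\pi(S(M))$ if and only if
\begin{equation}\label{eq:hall}
 \sum_{U\in O}\bde(U)\cdot\be\leq\sum_{U\in O}\dim\Hom(\Cok U,M)
\end{equation}
for every $\sigma$-orbit $O\subseteq\ind\cP$. In particular, $\pi(S(M))$ is saturated.
\end{theorem}
\begin{proof}
The vector $\sum_{U\in O}\bde(U)$ is $\sigma$-invariant, so the left side of \eqref{eq:hall} is a linear function of $\pi(\be)$. Thus the last assertion follows from the first. For a submodule $M'\subseteq M$, the exact sequence
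\[
 0\to\Hom(\Cok U,M')\to\Hom(U_0,M')\to\Hom(U_1,M')
\]
gives $\bde(U)\cdot\dimv M'\leq\dim\Hom(\Cok U,M)$. Hence the inequalities are necessary.

Now assume \eqref{eq:hall}. For a module $L$, define a contravariant functor and a function on $\cP$ by
\begin{align*}
 H_L(U)&=\Hom(\Cok U,M)\oplus\Hom(U_1,L),\\
 \lambda_L(U)&=\bde(U)\cdot\be+\dim\Hom(U_1,L).
\end{align*}
For a subfunctor $K\subseteq H_L$, put
\[
 \eta(U)=\dim K(U)-\lambda_L(U),\qquad \eta(O)=\sum_{U\in O}\eta(U).
\]
Call $(L,K)$ \emph{feasible} if $\eta(O)\geq0$ for every orbit $O$. By \eqref{eq:hall}, the pair $(0,H_0)$ is feasible. Choose a feasible pair for which the nonnegative integer $\sum_O\eta(O)$ is minimal. Call an indecomposable object \emph{tight} if its orbit satisfies $\eta(O)=0$. We will show that all indecomposable objects are tight.

Linear functors from $\cP$ to finite-dimensional vector spaces are modules over a finite-dimensional algebra, since $\ind\cP$ is finite. Thus they have finite length. A simple functor is one-dimensional on one indecomposable object and zero on the others.

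\smallskip\noindent\emph{Step 1. The objects $E_i$ and $P_i[1]$ are tight.}
For every $i$, we have $\eta(E_i)\leq\dim H_L(E_i)-\lambda_L(E_i)=0$. By feasibility, each $E_i$ is tight.

The functor $U\mapsto\Hom(U_1,P_i)$ is represented by $P_i[1]$. Let $R$ be its radical, so that the quotient by $R$ is the simple functor at $P_i[1]$. Replacing $(L,K)$ by $(L\oplus P_i,K\oplus R)$ lowers $\eta$ by one at $P_i[1]$ and leaves it unchanged on the rest of $\ind\cP$. If $P_i[1]$ were not tight, the new pair would be feasible, contradicting minimality.

\smallskip\noindent\emph{Step 2. The functor $K$ is generated by its values on tight objects.}
Otherwise, these values lie in a maximal proper subfunctor $K'\subset K$. The quotient $K/K'$ is the simple functor at an object that is not tight. Then $(L,K')$ is feasible, again contradicting minimality.

\smallskip\noindent\emph{Step 3. Every indecomposable object $V$ is tight.}
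Choose a basis of $\Hom_\cP(V,W)$ for each tight $W$. These bases are the components of a morphism $\varphi:V\to Z$, where $Z$ is a direct sum of tight objects. Every morphism from $V$ to a direct sum of tight objects factors through $\varphi$. By Step~2, the map
\[
 K(\varphi):K(Z)\longrightarrow K(V)
\]
is therefore surjective.

By Step~1, the natural morphisms from $V$ to $(V_1\to0)$ and to $(V_0\xrightarrow{\mathrm{id}}V_0)$ factor through $\varphi$. Hence both components of $\varphi$ are split injections. The componentwise cokernel $V'$ of $\varphi$ thus belongs to $\cP$, and
\[
 \lambda_L(Z)=\lambda_L(V)+\lambda_L(V').
\]
The maps $Z_1\to V_1'$ and $\Cok Z\to\Cok V'$ are surjective, so $H_L(V')\to H_L(Z)$ is injective. It embeds $K(V')$ in the kernel of $K(\varphi)$. Consequently $\dim K(V)+\dim K(V')\leq\dim K(Z)$, and
\begin{equation}\label{eq:eta}
 \eta(V)+\eta(V')\leq\eta(Z).
\end{equation}

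The set of tight objects is $\sigma$-stable, so each twist $\sigma^j\varphi$ has the same factorization property as $\varphi$. Thus \eqref{eq:eta} also holds for $\sigma^jV$, $\sigma^jV'$ and $\sigma^jZ$. Add these inequalities over one period of the action of $\sigma$ on $\ind\cP$. The terms $\eta(\sigma^jZ)$ have sum zero by tightness, and the terms $\eta(\sigma^jV')$ have nonnegative sum by feasibility. Hence the orbit $O$ of $V$ satisfies $\eta(O)\leq0$, and $V$ is tight.

\smallskip\noindent\emph{Step 4. Construct the submodule.}
The subspace $M'=K(0\to A)$ of $H_L(0\to A)=\Hom(A,M)=M$ is stable under $\End(A)$, so it is a submodule. The $i$th coordinate of $\dimv M'$ is
\[
 \dim K(0\to P_i)=e_i+\eta(0\to P_i).
\]
By Step~3, we obtain $\pi(\dimv M')=\pi(\be)$.
\end{proof}

\section{Newton polytopes of products of cluster variables}\label{sec:newton}
\subsection{Euler characteristics}
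To pass from submodules to coefficients, we must rule out a nonempty Grassmannian with Euler characteristic zero. We use the diagonal argument of Ellingsrud-Str\o mme \cite{ES93}, which was applied to rigid quiver representations in \cite{CEFR21}.

\begin{lemma}\label{lem:euler}
In Proposition~\ref{prop:model}, every indecomposable $A$-module $M$ satisfies $\supp(F_M)=S(M)$.
\end{lemma}
\begin{proof}
Write $M=\Hom_\cC(T,X)$, and let $H$ be the Dynkin path algebra defining $\cC$. After applying a power of the Auslander-Reiten translation $\tau$ to $T$ and $X$, we may assume that $X$ is an injective $H$-module. Write $T=T'\oplus P[1]$, where $T'$ is a rigid $H$-module and $P$ is projective. Since $\tau^{-1}X[1]$ is the double shift of a projective module, we have
\[
 M=\bigoplus_{j\in\ZZ}\Hom_{D^b(H)}(T,\tau^{-j}X[j])=\Hom_H(T',X).
\]
Hence the $A$-submodules of $M$ are its submodules over $D=\End_H(T')$. In particular, $M$ is an indecomposable $D$-module. From now on we work over $D$.

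A \emph{path} is a nonempty sequence of composable nonzero non-isomorphisms between indecomposable objects. Complete $T'$ to a tilting module $T''$. Then $\operatorname{mod}D$ embeds fully faithfully in $\operatorname{mod}\End_H(T'')$, and hence in $D^b(H)$. The latter category has no closed paths \cite{Hap88}, so neither has $\operatorname{mod}D$.

Let $V,W$ be indecomposable with $\Ext^i(W,V)\neq0$ for some $i\geq1$. Then there is a path from $V$ to $W$. For $i=1$, it passes through any indecomposable summand of the middle term of a nonsplit extension. For $i>1$, some indecomposable summand $W'$ of the minimal syzygy of $W$ satisfies $\Ext^{i-1}(W',V)\neq0$ and $\Ext^1(W,W')\neq0$, and we use induction. If $W$ were a summand of a submodule of $M$, and $V$ a summand of a quotient, the nonzero maps $W\to M\to V$ would close this path. Therefore
\begin{equation}\label{eq:ext}
 \Ext^i(M',M/M'')=0\qquad(i\geq1,\quad M',M''\subseteq M).
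\end{equation}

Suppose that $Y=\Gr_{\be}(M)$ is nonempty. By \eqref{eq:ext}, it is smooth, with tangent space $\Hom(M',M/M')$ at $M'$. Write $D=D_0\oplus J$, where $D_0$ is semisimple and $J$ is the radical. High tensor powers of $J$ over $D_0$ vanish, since there are no closed paths of projective modules. The bar complex with terms
\[
 \Hom_{D_0}(M'\otimes_{D_0}J^{\otimes i},M/M'')
\]
is thus a finite complex of vector bundles on $Y\times Y$. Each term is a direct sum of external tensor products of bundles on $Y$.

By \eqref{eq:ext}, this complex is exact in positive degrees on every fiber. Its kernel in degree zero is therefore a vector bundle $\mathcal H$ with fibers $\Hom(M',M/M'')$. The rank of $\mathcal H$ is constant and equals $\dim Y$. The composite $M'\to M\to M/M''$ is a section of $\mathcal H$ whose zero scheme is the diagonal. Hence the class of the diagonal is the top Chern class of $\mathcal H$, and it lies in $H^{\mathrm{even}}(Y,\QQ)\otimes H^{\mathrm{even}}(Y,\QQ)$. As a correspondence, the diagonal acts as the identity on cohomology. It follows that $Y$ has no odd rational cohomology, and $\chi(Y)>0$.
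\end{proof}

\subsection{Saturation in every seed}
\begin{proposition}\label{prop:Fsat}
For any exchange matrix of finite type, every product of $F$-polynomials of cluster variables is saturated.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:model} and folding, the product is obtained from some $F_{M_1}\cdots F_{M_N}$ by identifying the variables in each $\sigma$-orbit. By Lemma~\ref{lem:euler} and \eqref{eq:sumset}, its support is $\pi(S(M_1\oplus\cdots\oplus M_N))$. Now apply Theorem~\ref{thm:sub}.
\end{proof}

We write $\supp_t(f)$ and $\Newt_t(f)$ for the support and the Newton polytope of $f$ as a Laurent polynomial in $\bx_t$.

\begin{proposition}\label{prop:sat}
Assume \textup{(H1)} or \textup{(H2)}. For every product $f$ of theta functions and every seed $t$,
\[
 \supp_t(f)=\Newt_t(f)\cap\bigl(\bg_t(f)+\tB_t\ZZ^n\bigr).
\]
Under \textup{(H2)}, this set equals $\Newt_t(f)\cap\ZZ^n$.
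\end{proposition}
\begin{proof}
Write $f=\bx_t^{\bg_t(f)}F(\widehat\by_t)$. Under (H1), the map $\tB_t$ is injective, and the claim is Proposition~\ref{prop:Fsat}.

Assume (H2). As above, $\supp(F)=S(M)$ for some module $M$. Let $t_0$ be a seed whose quiver is a bipartite orientation of the Dynkin diagram. This diagram is a forest, so every minor of $B_{t_0}$ has at most one nonzero term. Hence $B_{t_0}$ is totally unimodular, and its cokernel is torsion-free. Mutation multiplies an exchange matrix on both sides by unimodular matrices, so the cokernel of $B_t$ is torsion-free as well.

Let $\bal\in\Newt_t(f)\cap\ZZ^n$. Then $\bal=\bg_t(f)+B_t\be$ for some $\be\in\ZZ^n$. Consider
\[
 Q=\{\bka\in\ker_\RR B_t:\ \bde(U)\cdot(\be+\bka)\leq\dim\Hom(\Cok U,M)\text{ for all }U\in\ind\cP\}.
\]
The set $Q$ is nonempty because $\bal\in\Newt_t(f)$. It is bounded because its inequalities include $0\leq\be+\bka\leq\dimv M$. By Theorem~\ref{thm:sub} with $\sigma=\mathrm{id}$, it suffices to find an integer point of $Q$.

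For each seed $s$, the lattice $\ker_\ZZ B_s$ parametrizes the $\ZZ$-gradings of $\cA$ in which all cluster variables are homogeneous, by recording the degrees of $\bx_s$. This gives an isomorphism $\bka\mapsto\bka'$ from $\ker_\ZZ B_t$ to $\ker_\ZZ B_{t_0}$. Every cluster variable is reached from $t_0$ by mutations at sinks and sources \cite{FZ03}. In such a mutation, one term of the exchange binomial is $1$, so the degree of the mutated variable changes sign. Hence the degree of each cluster variable, as a linear function of $\bka$, is one of the functions $\pm\kappa_i'$.

By Proposition~\ref{prop:model}, the function $-\bde(U)\cdot\bka$ is the degree of a cluster variable when $U$ is a minimal presentation. It is the degree of $x_{i;t}$ for $U=P_i[1]$, and zero for $U=E_i$. Thus $Q$ is defined by $B_{t_0}\bka'=0$ and integer bounds on the coordinates $\kappa_i'$. By total unimodularity, its vertices are integral \cite[Chapter~19]{Sch86}.
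\end{proof}

\section{From saturation to log-concavity}\label{sec:necklace}
This section does not involve cluster algebras. For a Laurent polynomial $F$ in $d$ variables with nonnegative coefficients, put
\[
 \cpc_{\be}(F)=\inf_{\by\in\RR_{>0}^d}F(\by)/\by^{\be}.
\]
We use the Hobby-Rice theorem \cite{HR65}: for every integrable map $\bv:[0,N]\to\RR^d$, there are points $0=u_0\leq u_1\leq\cdots\leq u_{d+1}=N$ such that
\begin{equation}\label{eq:HR}
 \sum_{i=0}^d(-1)^i\int_{u_i}^{u_{i+1}}\bv(u)\,du=0.
\end{equation}

\begin{proposition}\label{prop:necklace}
Let $\mathcal F$ be a set of nonzero Laurent polynomials in $d$ variables, each with nonnegative integer coefficients of sum at most $\mu$. Suppose that every product of members of $\mathcal F$, with repetitions allowed, is saturated. If $F$ is a product of $N\geq1$ members and $\be\in\ZZ^d$, then
\begin{gather}
 [\by^{2\be}]F^2\leq(\mu^2N)^d\bigl([\by^{\be}]F\bigr)^2,\label{eq:double}\\
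 [\by^{\be}]F\leq\cpc_{\be}(F)\leq(2\mu^2N)^d\,[\by^{\be}]F.\label{eq:cap}
\end{gather}
\end{proposition}
\begin{proof}
Write $F=F_1\cdots F_N$ and $F_j=\sum_{\omega\in\Omega_j}\by^{\bp(\omega)}$, where $|\Omega_j|\leq\mu$. A \emph{word} is an element $\omega$ of $\Omega=\prod_j\Omega_j$, and its \emph{weight} is $\bp(\omega)=\sum_j\bp(\omega_j)$. Then $[\by^{\be}]F$ counts the words of weight $\be$, and $[\by^{2\be}]F^2$ counts the pairs of words of total weight $2\be$.

\smallskip\noindent\emph{Step 1. Balance a pair of words.}
Let $(\omega,\omega')$ have total weight $2\be$. Apply \eqref{eq:HR} to the map that equals $\bp(\omega_j)-\bp(\omega_j')$ on $(j-1,j)$. For $i\in[d]$, choose $j_i\in[N]$ with $j_i-1\leq u_i\leq j_i$, and put $J=\{j_1,\ldots,j_d\}$. Let $\rho_j$ be the length of the part of $(j-1,j)$ that has positive sign in \eqref{eq:HR}. The two vectors
\begin{equation}\label{eq:fractional}
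 \sum_j\bigl(\rho_j\bp(\omega_j)+(1-\rho_j)\bp(\omega'_j)\bigr),\qquad
 \sum_j\bigl((1-\rho_j)\bp(\omega_j)+\rho_j\bp(\omega'_j)\bigr)
\end{equation}
have sum $2\be$ and difference zero, so both equal $\be$.

For $j\notin J$, we have $\rho_j=1$ or $\rho_j=0$ according as $\#\{i:j_i<j\}$ is even or odd. Exchange the letters $\omega_j$ and $\omega_j'$ in the odd case, and erase the letters at the positions in $J$. We obtain two partial words. By \eqref{eq:fractional}, the difference between $\be$ and the weight of either partial word is a lattice point of
\[
 \sum_{j\in J}\Newt(F_j)=\Newt\Bigl(\prod_{j\in J}F_j\Bigr).
\]
This product is saturated, so each partial word can be completed to a word of weight $\be$.

The pair $(\omega,\omega')$ is determined by the two completed words, the tuple $(j_1,\ldots,j_d)$ and the erased letters. There are at most $N^d$ tuples, and at most $\mu^{2d}$ choices of erased letters for each tuple. This proves \eqref{eq:double}.

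\smallskip\noindent\emph{Step 2. Compare the capacity with a growth rate.}
The first inequality in \eqref{eq:cap} is clear. If $\be\notin\Newt(F)$, a separating hyperplane shows that $\cpc_{\be}(F)=0$. We may thus assume that $\be\in\Newt(F)$. Put $a_k=[\by^{k\be}]F^k$. Then $a_1\geq1$ by saturation, and $a_{k+l}\geq a_ka_l$. By Fekete's lemma, $a_k^{1/k}$ converges to a limit $a$.

By the Gibbs variational principle, $\log\cpc_{\be}(F)$ is the largest entropy $-\sum_\omega q_\omega\log q_\omega$ of a probability distribution $q$ on $\Omega$ with mean weight $\be$. These distributions form a rational polytope, so the rational ones are dense. If all $kq_\omega$ are integers, then $a_k\geq k!/\prod_\omega(kq_\omega)!$. Stirling's formula now gives $a\geq\cpc_{\be}(F)$.

\smallskip\noindent\emph{Step 3. Iterate.}
Applying \eqref{eq:double} to $F^{2^j}$, we get $a_{2^{j+1}}\leq(\mu^22^jN)^da_{2^j}^2$. Therefore
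\[
 a\leq a_1\prod_{j\geq0}(\mu^22^jN)^{d/2^{j+1}}=(2\mu^2N)^da_1,
\]
since $\sum_j2^{-j-1}=\sum_jj\,2^{-j-1}=1$. This proves \eqref{eq:cap}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We compute each structure constant in a seed where the corresponding theta function is a monomial. This is why the preceding results were needed for all seeds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\ell\in\LL$, and choose a seed $s$ such that $\bg_s(\ell)$ is dominant.

\smallskip\noindent\emph{Step 1. The support.}
Suppose that $c_f(\ell)>0$. By positivity, $\bx_t^{\bg_t(\ell)}$ occurs in $f$ for every $t$. Thus \eqref{eq:separation} gives \eqref{eq:dominance}.

Conversely, assume \eqref{eq:dominance}. Let $\bxi\in\RR^m$, and consider the degree function with $\deg x_{i;s}=\xi_i$. By Lemma~\ref{lem:degree}, there is a seed $t$ with $\deg\widehat y_{k;t}\leq0$ for all $k$. Every $F$-polynomial has constant term $1$, so its value at $\widehat\by_t$ has degree zero. Using \eqref{eq:dominance} in this seed, we obtain
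\[
 \bxi\cdot\bg_s(\ell)=\deg\vt_\ell=\deg\bx_t^{\bg_t(\ell)}
 \leq\deg\bx_t^{\bg_t(f)}=\deg f=\max_{\bal\in\supp_s(f)}\bxi\cdot\bal.
\]
Since $\bxi$ is arbitrary, $\bg_s(\ell)\in\Newt_s(f)$. The point $\ell$ is admissible, so $\bg_s(\ell)\in\supp_s(f)$ by Proposition~\ref{prop:sat}. Lemma~\ref{lem:dominant} gives $c_f(\ell)>0$.

\smallskip\noindent\emph{Step 2. Log-concavity of $\Lambda_f$.}
Fix a seed $t$ and a point $p\in\cA_{>0}$. For $\bg\in\RR^m$, let $\psi_p(\bg)=\log\vt_{\ell'}(p)$, where $\bg_t(\ell')=\bg$. By Proposition~\ref{prop:theta}(3), we have
\[
 \psi_p(\bg+\bg')\leq\psi_p(\bg)+\psi_p(\bg')\qquad(\bg,\bg'\in\ZZ^m).
\]
Since $\psi_p$ is continuous and positively homogeneous, it is convex. In the chart $\bg_t$, the function $\log\Lambda_f$ is the infimum of the concave functions $\log f(p)-\psi_p$. Hence it is concave.

\smallskip\noindent\emph{Step 3. The bounds.}
Identify the lattice $\tB_s\ZZ^n$ with $\ZZ^d$, where $d\leq n$. Let $\mathcal F$ consist of the $F$-polynomials of all cluster variables, evaluated at $\widehat\by_s$ and viewed as Laurent polynomials with exponents in this lattice. The set $\mathcal F$ contains $1$. By Proposition~\ref{prop:sat}, it satisfies the hypothesis of Proposition~\ref{prop:necklace}.

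Let $\ell$ be admissible. Put $F=\bx_s^{-\bg_s(f)}f$ and $\be=\bg_s(\ell)-\bg_s(f)\in\tB_s\ZZ^n$. Then $F$ is a product of $N$ members of $\mathcal F$. Its coefficient at $\be$ is $c_f(\ell)$ by Lemma~\ref{lem:dominant}. The monomials given by a basis of the lattice map $\cA_{>0}\cong\RR_{>0}^m$ onto $\RR_{>0}^d$, so $\cpc_{\be}(F)=\Lambda_f(\ell)$. Thus \eqref{eq:sandwich} follows from \eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laurent}]
The first claim is Proposition~\ref{prop:sat}. If $c_{\bal-\bv}c_{\bal+\bv}\neq0$, then $\bal$ lies in the Newton polytope, and hence in the support. The product $c_{\bal-\bv}c_{\bal+\bv}$ is one summand of the coefficient of $\bx^{2\bal}$ in the square. The inequality therefore follows from \eqref{eq:double}, applied as in Step~3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shen}]
Take principal coefficients and put $X_{k;t}=\widehat y_{k;t}^{-1}$. These functions are the coordinates of a cluster $\cX$-variety, and every $\cX$-variety of finite type arises in this way. Its canonical basis consists of the theta functions that lie in $\QQ(\widehat\by_t)$. For such a function, $\bg_t(\ell)=-\tB_t\ba_t(\ell)$ with $\ba_t(\ell)\in\ZZ^n$, and
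\begin{equation}\label{eq:X}
 \vt_\ell=\mathbf X_t^{\ba_t(\ell)}F_{\ell;t}(X_{1;t}^{-1},\ldots,X_{n;t}^{-1}).
\end{equation}
The coordinates of the highest exponent $\ba_t(\ell)$ are the values $A_{k;t}^{\trop}(\ell)$ of the tropical dual cluster variables; see \cite[Section~4]{FG09} and \cite[Section~7]{GHKK18}. Since $\tB_t$ is injective, condition \eqref{eq:dominance} reads $\ba_t(\ell)\leq\sum_j\ba_t(\ell_j)$ for all $t$. Hence the support is \eqref{eq:shen}.

It remains to check the Stasheff property. Put
\[
 \Delta_\beta(\ell)=\sum_jA_\beta^{\trop}(\ell_j)-A_\beta^{\trop}(\ell).
\]
For a set $I$ of pairwise compatible variables, Shen defines the $I$-face as the set of real points at which $\Delta_\beta=0$ for $\beta\in I$ and $\Delta_\beta\geq0$ for all $\beta$ compatible with $I$. The Stasheff property requires these faces to decrease as $I$ increases. It suffices to show that all $\Delta_\beta$ are nonnegative on each face. By density and scaling, we need only consider an integral point $\ell$ of the $I$-face.

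Choose $s$ with $\vt_\ell=\mathbf X_s^{\ba_s(\ell)}$. For $\bxi\in\RR^n$, take the degree function with $\deg X_{k;s}=\xi_k$. Then $h(\bxi)=\deg f-\bxi\cdot\ba_s(\ell)$ is convex. By Lemma~\ref{lem:degree}, the cones $\{\bxi:\deg X_{k;t}\geq0\text{ for all }k\}$ form the $g$-vector fan of $B_s^T$. This is a complete simplicial fan whose cones correspond to the compatible sets of variables $A_\beta$. On the cone of $t$, the number $\deg X_{k;t}$ is the coordinate along the ray of $A_{k;t}$, and \eqref{eq:X} gives
\[
 h(\bxi)=\sum_{k=1}^n\Delta_{k;t}(\ell)\deg X_{k;t}.
\]
Thus $h$ vanishes on the cone of $I$ and is nonnegative on every cone containing it. It therefore has a local minimum, equal to zero, at each relative interior point of the cone of $I$. By convexity, $h\geq0$ everywhere. Evaluating $h$ on the rays gives $\Delta_\beta(\ell)\geq0$ for all $\beta$.
\end{proof}

\section{Examples in types \texorpdfstring{$A_3$}{A3} and \texorpdfstring{$D_4$}{D4}}\label{sec:examples}
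Both examples are coefficient-free. In each of them, $f$ is a polynomial in the initial cluster, so its structure constants are its ordinary coefficients.

\subsection{The function \texorpdfstring{$\Lambda_f$}{Lambda} in type \texorpdfstring{$A_3$}{A3}}
Take the seed whose quiver is an oriented triangle. The fan method does not apply to it \cite[Section~8]{CS26}. One of its cluster variables is $z=(x_1+x_2+x_3)/(x_1x_2)$. Let $f=(zx_1x_2)^k$ and $\vt_\ell=\bx^{\bal}$, where $\bal\in\NN^3$ has coordinate sum $k$. The weighted arithmetic-geometric mean inequality gives
\[
 c_f(\ell)=\frac{k!}{\alpha_1!\,\alpha_2!\,\alpha_3!},\qquad
 \Lambda_f(\ell)=\frac{k^k}{\alpha_1^{\alpha_1}\alpha_2^{\alpha_2}\alpha_3^{\alpha_3}}.
\]
In this case, \eqref{eq:sandwich} is the familiar entropy estimate for multinomial coefficients.

\subsection{Necessity of the polynomial factor in type \texorpdfstring{$D_4$}{D4}}
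Take the quiver with arrows from $0$ to $1$, $2$ and $3$, and put $w=x_1x_2x_3$. Mutation at $1$ produces $x_1'=(1+x_0)/x_1$. Starting again from the initial seed, the mutations at $0,1,2,3,0$ produce $(1+w)/x_0$, then the three variables $(1+x_0+w)/(x_0x_i)$, and finally
\[
 z=\frac{x_0^3w+(1+x_0+w)^3}{x_0^2w(1+w)}=\frac{(1+x_0)^3+(2+3x_0)w+w^2}{x_0^2w}.
\]
Consider the following product of $N=2k+6$ cluster variables:
\[
 f=z\,x_0^2w\,(x_1x_1')^k=(1+x_0)^k\bigl((1+x_0)^3+(2+3x_0)w+w^2\bigr).
\]
Its structure constants at the cluster monomials $x_0^k$, $x_0^kw$ and $x_0^kw^2$ are
\[
 c_0=\binom{k+3}{3},\qquad c_1=3k+2,\qquad c_2=1.
\]
In the initial chart, the second point is the midpoint of the other two. For $k=50$, we have $c_0c_2=23426>23104=c_1^2$. Hence Conjecture~\ref{conj:chs} fails as stated.

More generally, suppose that a log-concave function $\Lambda$ satisfies $\Lambda/K\leq c_f\leq\Lambda$ at these three points. Then $K^2\geq c_0c_2/c_1^2\sim k/54$, so $K$ is at least of order $N^{1/2}$. In a product of copies of $D_4$ of total rank $n$, the same construction forces $K$ to be at least of order $N^{n/8}$. Thus no choice of log-concave function allows an exponent in \eqref{eq:sandwich} that is sublinear in the rank. We do not determine the optimal exponent.

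\section{Cluster algebras of infinite type}\label{sec:infinite}
Let $\cA$ have full rank and arbitrary type. Then \eqref{eq:separation} holds with a formal power series $F_{\ell;t}$, and \eqref{eq:product} holds in the $\widehat\by_t$-adic topology \cite[Section~6]{GHKK18}. Shen observed that supports need not be convex in affine rank $2$ \cite[Section~3.5]{She14}. We locate a hole in every infinite type by using the greedy elements of Lee-Li-Zelevinsky \cite{LLZ14}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By \cite[Theorem~1.8]{FZ03}, after relabeling, there is a seed $t$ with $b_{12}=b>0$, $b_{21}=-c$ and $bc\geq4$.

We first work in rank $2$, where $\widehat y_1=x_2^{-c}$ and $\widehat y_2=x_1^b$. By \cite{CGM17}, the theta functions are the greedy elements
\[
 x[a_1,a_2]=x_1^{-a_1}x_2^{-a_2}\sum_{p,q\geq0}\gamma(p,q)\,x_1^{bp}x_2^{cq}.
\]
For $a_1,a_2>0$, their defining recursion \cite[Section~1]{LLZ14} gives
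\[
 \gamma(p,0)=\binom{a_2}{p},\qquad\gamma(0,q)=\binom{a_1}{q},
\]
and $\gamma(p,q)=0$ whenever $bp\geq a_1$ and $cq\geq a_2$. Take $(a_1,a_2)=(2b,bc)$. Then $\gamma$ is nonzero at $(0,0)$, $(bc,0)$ and $(0,2b)$, while $\gamma(2,b)=0$. The point $(2,b)$ lies in the triangle with these three vertices, because
\[
 \frac{2}{bc}+\frac{b}{2b}\leq1.
\]

We now return to $\cA$. Setting $\widehat y_{3;t},\ldots,\widehat y_{n;t}$ to zero in its scattering diagram leaves a consistent diagram with two incoming walls. By uniqueness of consistent completions \cite[Section~1]{GHKK18}, this is the inverse image of the rank $2$ diagram under projection to the first two coordinates. Its broken lines correspond to those in rank $2$. Hence $F_{\ell;t}(y_1,y_2,0,\ldots,0)$ is the $F$-polynomial of the rank $2$ theta function indexed by the first two coordinates of $\bg_t(\ell)$. In particular, it equals $1$ when these coordinates are nonnegative.

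Choose $\ell_1$ so that this rank $2$ theta function is $x[2b,bc]$, and let $\vt_{\ell_2}=x_{1;t}^{2b}x_{2;t}^{bc}$. Put $f=\vt_{\ell_1}\vt_{\ell_2}$, and compare the two sides of \eqref{eq:product} at the exponents $\bg_t(f)+\tB_t\be$ with $\be$ supported on $\{1,2\}$. Every such exponent that occurs in $f$ has nonnegative first two coordinates. The theta function with this $g$-vector therefore contributes only its leading monomial. It follows that the structure constants at these points are the numbers $\gamma(p,q)$, up to a unimodular affine change of indices. The point corresponding to $(2,b)$ has the required properties.
\end{proof}

\end{document}
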